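\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\SM}{\mathrm{SymMon}}
\newcommand{\Burn}{\mathrm{Burn}^{\mathrm{eff}}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\inj}{\mathrm{inj}}
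\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On Spans, Hopf Algebras, and Norms\\ in the Commutative Algebra of Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the PROP of any $\infty$-operad, tensored with the opposite of the PROP of any other, is an $\infty$-category of spans. We then prove a coherence theorem for Hopf algebras: the free symmetric or braided monoidal $\infty$-category on a Hopf algebra is an ordinary category. Finally, we show that genuine $G$-commutative algebras, such as commutative $G$-ring spectra, are determined by the action of finite $G$-sets on a single symmetric monoidal $\infty$-category. These results answer both of Berman's questions on tensor products. They also prove one of his conjectures on operads, and show that exactly half of the other is true.
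\end{abstract}

\section{Introduction}
The aim of this paper is to compute tensor products of symmetric monoidal $\infty$-categories. Berman \cite{Ber} identifies the lack of such computations as a principal difficulty in categorified commutative algebra. We state the main results in 1.1 and some consequences in 1.2, and compare them with earlier work in 1.3.

\subsection{Main results}
Suppose that $B$ is a bialgebra over a field. Any operation $B^{\otimes m}\to B^{\otimes n}$ built from the structure maps can be put in a standard form: first comultiply, then permute the factors, then multiply. For a bialgebra in an $\infty$-category, each axiom becomes an infinite hierarchy of homotopies, and the operations form a space. We would like to know what this space is.

The question is one about tensor products. Write $\Env(\cO)$ for the symmetric monoidal envelope of an $\infty$-operad $\cO$. Symmetric monoidal functors out of $\Env(\cP)^\op\otimes\Env(\cO)$ are $\cP$-coalgebras in $\cO$-algebras. When both operads are commutative, the tensor product is the category $\Burn$ of spans of finite sets. Berman asks whether spans compute a general class of tensor products (\cite{Ber} 5.1). They do.

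\begin{theorem}\label{A}
Let $\cO$ and $\cP$ be $\infty$-operads, each with a contractible space of colors. In $\Env(\cP)^\op\otimes\Env(\cO)$, composition induces equivalences
$$\coprod_{k\geq0}\big(\Map_{\Env(\cP)}(k,m)\times\Map_{\Env(\cO)}(k,n)\big)_{h\Sigma_k}\cong\Map(m,n).$$
\end{theorem}

The assumption on colors only simplifies the formula. Theorem \ref{span} treats all colored operads, and also equivariant ones.

A Hopf algebra is a bialgebra whose shear map is invertible. Inverting a morphism of an ordinary category can create higher homotopy, so Theorem \ref{A} does not determine the operations on Hopf algebras. Our second result says that none is created, even when the ambient category is only braided.

\begin{theorem}\label{B}
The free symmetric monoidal $\infty$-category on a Hopf algebra is an ordinary category. So is the free $\EE_2$-monoidal $\infty$-category on a Hopf algebra. The same statements hold for bialgebras, and for Hopf algebras with invertible antipode.
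\end{theorem}

Thus a homotopy coherent Hopf algebra is just a functor out of the classical PROP. Any construction in that PROP applies to Hopf algebras in $\infty$-categories, with all its coherences. Hopf algebras here are neither commutative nor cocommutative. The statement for bicommutative Hopf algebras is false, since their PROP contains the stable homotopy groups of spheres.

Our third result concerns a finite group $G$. A $G$-symmetric monoidal $\infty$-category $\cC$ consists of an $\infty$-category $\cC(G/H)$ for each subgroup, with coherent restriction and norm functors between them. The definition of a genuine $G$-commutative algebra uses all of this data. Much less data is needed to describe the action of the semiring $\Fin_G^\iso$ of finite $G$-sets on $\cC(G/G)$, in which $G/H$ acts by $N_H^G\mathrm{res}^G_H$. Nevertheless, this action suffices.

\begin{theorem}\label{C}
For every $G$-symmetric monoidal $\infty$-category $\cC$, there is a natural equivalence
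$$\mathrm{CAlg}_G(\cC)\cong\Hom_{\Fin_G^\iso}(\Fin_G,\cC(G/G)).$$
Moreover, $\Burn_G\cong\Fin_G\otimes_{\Fin_G^\iso}\Fin_G^\op$.
\end{theorem}

The last formula answers the second question of \cite{Ber} 5.1. Theorem \ref{affine} extends the first formula to other operads, including $\EE_V$ when $V$ contains the regular representation.

\subsection{Applications}
Genuine $G$-spectra form a $G$-symmetric monoidal $\infty$-category \cite{BH}, whose $G$-commutative algebras are modeled by strictly commutative $G$-ring spectra \cite{LLP}. Theorem \ref{C} therefore describes these as the models of an equivariant PROP in Berman's sense.

\begin{corollary}
The $\infty$-category of commutative $G$-ring spectra is $\Hom_{\Fin_G^\iso}(\Fin_G,\mathrm{Sp}_G)$, where finite $G$-sets act by indexed smash powers.
\end{corollary}

Theorem \ref{B} supplies coherences that would be difficult to construct by hand. For instance, the square of the antipode generates a circle action on the $\infty$-category of Hopf algebras with invertible antipode (Corollary \ref{circle}).

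The span formula settles the two conjectures on operads in \cite{Ber}. We prove that $\Env(\cO)\otimes\Fin^{\inj,\op}$ is the $\infty$-category of operators of $\cO$, as conjectured in \cite{Ber} 3.4. We also prove that unital $\infty$-operads embed fully faithfully in colored Lawvere theories, as conjectured in \cite{Ber} 5.2. However, the description of the image proposed there is false.

\subsection{What was known?}
The formula $\Fin\otimes\Fin^\op\cong\Burn$ is due to Berman, using a theorem of Glasman \cite{Gl}. Haugseng \cite{Hau} relates the Lawvere theory of an $\infty$-operad to spans, which corresponds to taking $\cP$ commutative. For ordinary categories, the PROP of bialgebras was described by Pirashvili \cite{Pir}, and by Lack \cite{Lack} through distributive laws.

Our proof of Theorem \ref{A} starts from an observation of Barkan and Steinebrunner \cite{BS}, that a tensor product is presented by the degreewise tensor product of nerves. In general this leads to a colimit over necklaces. In our situation we can evaluate it, by a lemma of the kind found in the work of Liu and Zheng \cite{LZ} and Juran \cite{Jur}.

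Over a field, the free Hopf algebra on a coalgebra was constructed by Takeuchi \cite{Tak}, and Nichols \cite{Nic} studied it using reduced words. The main step in Theorem \ref{B} is that the derived version of Takeuchi's construction is discrete in the universal case. The method is in the spirit of Brown's geometric treatment of rewriting \cite{Bro}. For Hopf algebras in braided $\infty$-categories, see also \cite{JFR}.

Describing $G$-commutative monoids by an action of finite $G$-sets is an idea of Hill and Hopkins \cite{HH}. Mazur \cite{Maz} and Hoyer \cite{Hoy} characterized Tambara functors along these lines. The homotopy coherent theory has instead been built from parametrized $\infty$-categories \cite{NS,BHS}, and parametrized analogues of Berman's idempotent semirings appear in \cite{CKN}. To our knowledge, the two approaches had not been shown to agree for $\infty$-categories.

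\subsection{Outline}
Section 2 contains background. In Section 3 we prove Theorem \ref{A} and discuss the conjectures on operads. Sections 4 and 5 prove Theorems \ref{B} and \ref{C}, and can be read in either order. Section 6 lists some remaining questions.

\section{Equivariant categorified algebra}
We fix a finite group $G$, which may be taken to be trivial until Section 5. In 2.1 we recall the tensor product and express it in terms of nerves. In 2.2 we describe the nerve of an envelope.

\subsection{Background and notation}
We follow the notation of \cite{Ber}. In particular, $\Top$ is the $\infty$-category of spaces, $\cong$ denotes equivalence, and $\odot$ is the operation inside a monoidal $\infty$-category. We use the following result of \cite{Ber} 3.3: $\Fin^\inj$ is an idempotent algebra in $\SM_\infty$, whose modules are the symmetric monoidal $\infty$-categories with initial unit. Dually, $\Fin^{\inj,\op}$-modules are those with terminal unit.

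Let $\Burn_G$ be the $(2,1)$-category of spans of finite $G$-sets. Put
$$\CMon_G=\Fun^\times(\Burn_G,\Top),\qquad \SM_G=\Fun^\times(\Burn_G,\mathrm{Cat}_\infty).$$
The product of $G$-sets makes $\CMon_G$ presentably symmetric monoidal, by localized Day convolution. The same then holds for $\SM_G\cong\CMon_G\otimes\mathrm{Cat}_\infty$. When $G$ is trivial, this is the tensor product of \cite{GGN,Ber}. In both categories the unit is
$$\one(X)=((\Fin_G)_{/X})^\iso.$$
For $\cC\in\SM_G$, a map $f\colon X\to Y$ induces a restriction $f^*\colon\cC(Y)\to\cC(X)$ and a norm $f_\odot\colon\cC(X)\to\cC(Y)$. Opposites, cores and nerves are formed separately at each $G$-set.

The forgetful functor from $\CMon_G$ to $\Top_G=\Fun^\times(\Fin_G^\op,\Top)$ has a symmetric monoidal left adjoint, given by Kan extension:
$$\Free(A)(X)\cong\colim_{(T\to X)\in\one(X)}A(T).$$
Since the colimit is over a fixed groupoid, $\Free$ preserves pullbacks.

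Write $N_n\cC=\Map([n],\cC)$, and let $\cat\colon\Fun(\Delta^\op,\Top)\to\mathrm{Cat}_\infty$ be the left adjoint of $N$. By \cite{Rezk}, $\cat$ is a localization which preserves finite products. Every object of $\cat(Z)$ comes from $Z_0$. If $Z$ is a Segal space, the mapping spaces of $\cat(Z)$ are the fibers of $Z_1\to Z_0\times Z_0$.

\begin{lemma}[compare \cite{BS}]\label{nerve}
For $\cC,\cD\in\SM_G$, there is a natural equivalence
$$(\cC\otimes\cD)(X)\cong\cat\big([n]\mapsto(N_n\cC\otimes N_n\cD)(X)\big).$$
\end{lemma}

\begin{proof}
The functor $\cat$ is a map of commutative algebras in $\mathrm{Pr}^{\mathrm L}$. Tensoring it with $\CMon_G$ gives a symmetric monoidal functor $\Fun(\Delta^\op,\CMon_G)\to\SM_G$, where the source has the degreewise tensor product. This functor applies $\cat$ at each $G$-set, so it sends $N\cC$ to $\cC$ and $N\cD$ to $\cD$.
\end{proof}

\subsection{Envelopes}
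We use $G$-$\infty$-operads in the sense of \cite{NS}, or equivalently \cite{BHS}, and call them $G$-operads. For trivial $G$ they are Lurie's $\infty$-operads. We need the following facts from those sources.

Each $\cC\in\SM_G$ has an underlying $G$-operad. Its colors over $G/H$ are the objects of $\cC(G/H)$, and its spaces of operations of arity $f\colon T\to G/H$ are $\Map(f_\odot x,y)$, for $x\in\cC(T)$. This construction has a left adjoint $\Env$, and $\Alg_\cO(\cC)$ is the $\infty$-category of $G$-symmetric monoidal functors $\Env(\cO)\to\cC$. Explicitly,
\begin{equation}\label{env}
\Env(\cO)(X)\cong\cO^{\mathrm{act}}\times_{\Fin_G}(\Fin_G)_{/X},
\end{equation}
and norms act by postcomposition on the second factor. Here $\cO^{\mathrm{act}}$ consists of tuples of colors indexed by finite $G$-sets, and active maps between them. The unit of the adjunction identifies $\cO$ with a full suboperad of $\Env(\cO)$.

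Algebras over the terminal $G$-operad are $G$-commutative algebras. Its envelope is $\underline{\Fin}\colon X\mapsto(\Fin_G)_{/X}$, whose core is $\one$.

\begin{lemma}\label{free}
There are $G$-spaces $\cO[n]$ with $N_n\Env(\cO)\cong\Free(\cO[n])$. The last vertex map and the projection,
$$N_n\Env(\cO)\to N_0\Env(\cO)\to\one,$$
are obtained by applying $\Free$ to maps $\cO[n]\to\cO[0]\to\ast$.
\end{lemma}

\begin{proof}
Let $\cO[n]$ be the fiber of $N_n\Env(\cO)\to\one$ over the generator, formed in $G$-spaces. So $\cO[n](T)$ is the space of active chains $x_0\to\cdots\to x_n$ in which $x_n$ is indexed by $T$. By (\ref{env}), the norm along $f\colon T\to X$ identifies this space with the fiber of $N_n\Env(\cO)(X)\to\one(X)$ over $f$. Hence the induced map $\Free(\cO[n])\to N_n\Env(\cO)$ is an equivalence on every fiber over $\one$. It is compatible with the last vertex map by construction.
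\end{proof}

\section{Span constructions}
Lemma \ref{nerve} presents a tensor product by the diagonal of a bisimplicial space. In 3.1 we compute the $\infty$-category presented by such a diagonal, assuming that certain corners have unique fillers. We check this assumption for envelopes in 3.2, and turn to Berman's conjectures in 3.3.

\subsection{Diagonals of double Segal spaces}
Write $[m]\boxtimes[n]$ for a representable bisimplicial set. We call its first direction horizontal and its second vertical. For a bisimplicial space $Y$, put $Y(K)=\Map(K,Y)$ and $\|Y\|=\cat(\mathrm{diag}\,Y)$. The functor $\|-\|$ preserves colimits and sends $[m]\boxtimes[n]$ to $[m]\times[n]$.

\begin{lemma}\label{corner}
Suppose that $Y$ is Segal in each direction, and that restriction gives equivalences
\begin{equation}\label{fill}
Y([m]\boxtimes[n])\cong Y(\{0\}\boxtimes[n])\times_{Y_{0,0}}Y([m]\boxtimes\{n\}).
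\end{equation}
For $x,y\in Y_{0,0}$, composition identifies $\Map_{\|Y\|}(x,y)$ with the space of pairs consisting of a horizontal edge $x\to t$ and a vertical edge $t\to y$.
\end{lemma}

\begin{proof}
Let $\Theta_k\subseteq[k]\boxtimes[k]$ be the union of the boxes $B_l=[l,k]\boxtimes[0,l]$, for $0\leq l\leq k$. It is obtained by gluing consecutive boxes along their intersections. The $\Theta_k$ form a cosimplicial object, so $W_k=Y(\Theta_k)$ is a simplicial space. (It is the codiagonal of Artin and Mazur \cite{AM}.) The space in the statement is the fiber of $W_1\to W_0\times W_0$ over $(x,y)$.

Consider the subobject
$$\Theta_k'=\Theta_{k-1}\ \cup\ \big([k-1,k]\boxtimes[0,k-1]\big)\ \cup\ \big(\{k\}\boxtimes[k-1,k]\big).$$
Its intersection with $B_l$ or with $B_{l-1}\cap B_l$ is either the whole box, or the union of the two halves obtained by cutting that box at $k-1$ in one direction. Therefore any bisimplicial space which is Segal in both directions takes $\Theta_k'\subseteq\Theta_k$ to an equivalence. This has two consequences.

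First, $W_k\cong Y(\Theta'_k)\cong W_{k-1}\times_{W_0}W_1$, where the second equivalence uses (\ref{fill}). So $W$ is a Segal space.

Second, $\|\Theta_k'\|\cong\|\Theta_k\|$, because the right adjoint of $\|-\|$ takes values in bisimplicial spaces which are Segal in both directions. Thus $\|\Theta_k\|$ is obtained from $\|\Theta_{k-1}\|$ by attaching a cylinder along the last column and then attaching an arrow. Both steps are mapping cylinders $\cD\amalg_{\cC\times\{0\}}(\cC\times[1])$. Such a cylinder is the cartesian fibration over $[1]$ classified by $\cC\to\cD$, so it has $\Map(d,(c,1))\cong\Map_\cD(d,c)$. By induction, $\|\Theta_k\|$ is the subposet $\{(i,j):j\leq i\}$ of $[k]\times[k]$.

This subposet contains the diagonal. Restricting to the diagonal defines a map $W\to N\|Y\|$, and so a functor $\psi\colon\cat(W)\to\|Y\|$. Restricting along $\Theta_k\subseteq[k]\boxtimes[k]$ defines a map $\mathrm{diag}\,Y\to W$, and so a functor $\phi\colon\|Y\|\to\cat(W)$. By construction $\psi\phi$ is the identity.

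On mapping spaces, $\psi$ sends a pair $(h,v)$ to $v\circ h$. Hence $\phi\psi(h,v)$ is the composite in $W$ of $(h,\mathrm{id})$ and $(\mathrm{id},v)$. There is a map $\Theta_2\to\Theta_1$ given horizontally by $0,1,2\mapsto0,1,1$ and vertically by $0,1,2\mapsto0,0,1$. The induced map $W_1\to W_2$ identifies this composite with $(h,v)$, naturally in $(h,v)$. So $\psi$ is an equivalence on mapping spaces.
\end{proof}

\subsection{The span formula}
\begin{theorem}\label{span}
Let $\cC=\Env(\cP)$ and $\cD=\Env(\cO)$ for arbitrary $G$-operads $\cP$ and $\cO$, and put $E=\cC^\iso\otimes\cD^\iso$. At each finite $G$-set, $E\to\cC^\op\otimes\cD$ is essentially surjective, and composition induces equivalences
$$\colim_{t\in E}\ \Map_{\cC\otimes\cD^\iso}(t,x)\times\Map_{\cC^\iso\otimes\cD}(t,y)\ \cong\ \Map_{\cC^\op\otimes\cD}(x,y).$$
\end{theorem}

\begin{remark}\label{legs}
The proof also identifies the terms on the left. Take $G$ trivial. An object of $E$ is a tuple of pairs $(p_i,o_i)$ of colors. A morphism of $\cC\otimes\cD^\iso$ into this tuple is a choice, for each $i$, of an operation of $\cP$ with output $p_i$. Its source is the tuple of all the inputs, those of the $i$th operation being paired with $o_i$. The description of $\cC^\iso\otimes\cD$ is symmetric. If both spaces of colors are contractible, then $\cC^\iso$ and $\cD^\iso$ are the unit, and we obtain Theorem \ref{A}.
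\end{remark}

\begin{proof}
Let $Y_{m,n}=N_m(\cC^\op)\otimes N_n\cD$, evaluated at the given $G$-set. By Lemma \ref{nerve}, $\cC^\op\otimes\cD$ is $\|Y\|$, and $Y_{0,0}=E$. Since $\Free$ is symmetric monoidal, Lemma \ref{free} gives
$$Y_{m,n}\cong\Free(\cP[m]\times\cO[n]).$$
The first vertex of a chain in $\cC^\op$ is its last vertex in $\cC$. So the maps in (\ref{fill}) are induced by $\cP[m]\to\cP[0]$ and $\cO[n]\to\cO[0]$. Condition (\ref{fill}) follows because $\Free$ preserves pullbacks.

The projection $N_m(\cC^\op)\to\one$ induces a map of simplicial spaces $Y_{m,\bullet}\to N_\bullet\cD$. Again because $\Free$ preserves pullbacks, the last vertex maps give
$$Y_{m,n}\cong N_n\cD\times_{N_0\cD}Y_{m,0}.$$
Consequently
$$Y_{m,n-1}\times_{Y_{m,0}}Y_{m,1}\cong N_{n-1}\cD\times_{N_0\cD}N_1\cD\times_{N_0\cD}Y_{m,0}\cong Y_{m,n}.$$
Thus $Y$ is Segal vertically, and by symmetry also horizontally. By Lemma \ref{nerve}, the Segal spaces $Y_{\bullet,0}$ and $Y_{0,\bullet}$ present $(\cC\otimes\cD^\iso)^\op$ and $\cC^\iso\otimes\cD$. Now apply Lemma \ref{corner}.
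\end{proof}

\begin{example}
For $a,b\geq1$, the space of unary operations in the PROP for $\EE_a$-coalgebras in $\EE_b$-algebras is
$$\coprod_{k\geq0}\big(\mathrm{Conf}_k(\mathbb R^a)\times\mathrm{Conf}_k(\mathbb R^b)\big)/\Sigma_k.$$
If $a=b=1$, all the mapping spaces in Theorem \ref{A} are homotopy orbits of free actions on sets. The tensor product is then an ordinary category, namely the one described in \cite{Pir}.
\end{example}

\subsection{Operads}
Here $G$ is trivial. We write $[\cO^\otimes]\to\Fin_*$ for the $\infty$-category of operators of $\cO$, and $\Col(\cO)$ for its $\infty$-category of colors.

Concatenation makes $[\cO^\otimes]$ symmetric monoidal, as follows. Let $\mathcal J$ have as objects the maps of finite sets $\lambda\colon S\to I$. A morphism is a pair of pointed maps $\alpha\colon S_+\to S'_+$ and $\gamma\colon I_+\to I'_+$ such that $\lambda'\alpha(s)=\gamma\lambda(s)$ whenever $\alpha(s)\neq\ast$. Form $[\cO^\otimes]\times_{\Fin_*}\mathcal J$ using $S_+$, and project to $\Fin_*$ using $I_+$. The fiber over $I_+$ is $[\cO^\otimes]^I$. A cocartesian lift of $\gamma$ is the inert map which discards the entries $s$ with $\gamma\lambda(s)=\ast$. This is a symmetric monoidal $\infty$-category, and its active maps form $\Env(\cO)$.

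\begin{corollary}
For every $\infty$-operad $\cO$, there is a symmetric monoidal equivalence $\Fin^{\inj,\op}\otimes\Env(\cO)\cong[\cO^\otimes]$.
\end{corollary}

\begin{proof}
The unit of $[\cO^\otimes]$ is terminal, so the inclusion of $\Env(\cO)$ extends to an essentially surjective functor from the tensor product. Apply Theorem \ref{span} with $\cP=\EE_0$, whose envelope is $\Fin^\inj$. By Remark \ref{legs}, the left leg of a span from $x$ to $y$ is a choice of subtuple $t$ of $x$. It is sent to the inert map $x\to t$. So our functor is given on mapping spaces by
$$\coprod_{t\subseteq x}\Map_{\Env(\cO)}(t,y)\to\Map_{[\cO^\otimes]}(x,y).$$
This is an equivalence by the inert-active factorization (\cite{HA} 2.1.2.4).
\end{proof}

Now let $\cT_\cO=\Fin^\op\otimes\Env(\cO)$ be the Lawvere theory of $\cO$. We regard it as colored by the functor $\Col(\cO)\to\cT_\cO$. A map of colored theories is a product-preserving functor together with a compatible functor on colors.

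\begin{corollary}
The functor $\cO\mapsto\cT_\cO$ from unital $\infty$-operads to colored theories is fully faithful.
\end{corollary}

\begin{proof}
By Theorem \ref{span}, $\Env(\cP)$ is the subcategory of $\cT_\cP$ of spans with bijective left leg. That is, $\Env(\cP)\cong\cT_\cP\times_{\Burn}\Fin$. Both $\Burn$ and $\Fin$ are cocartesian monoidal. Since $\cO$ is unital, an $\cO$-algebra in either of them is just a functor out of $\Col(\cO)$ (\cite{HA} 2.4.3.9).

It follows that lifting an $\cO$-algebra from $\cT_\cP$ to $\Env(\cP)$ amounts to lifting its underlying functor on $\Col(\cO)$. A map of colored theories $\cT_\cO\to\cT_\cP$ is therefore an $\cO$-algebra in $\Env(\cP)$ whose colors lie in $\Col(\cP)$. This is a map $\cO\to\cP$, since $\cP$ is a full suboperad of its envelope.
\end{proof}

Berman conjectured that the image consists of the theories with a zero object which become trivial after tensoring with $\Burn$. This fails already with one color.

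\begin{proposition}
There is a Lawvere theory $\cT$ with a zero object such that $\cT\otimes\Burn\cong\Burn$, but $\cT$ is not the theory of any unital $\infty$-operad with one color.
\end{proposition}

\begin{proof}
Let $\cT$ be the free cartesian monoidal $\infty$-category on the following data: a pointed object $x$, a map $m\colon x\times x\to x$, and a homotopy from $m$ to the constant map on the diagram of axes $x\leftarrow\ast\to x$. Its models in spaces are pointed spaces $X$ with a pointed map $X\wedge X\to X$. The point is the initial model, so $\cT$ has a zero object.

In a semiadditive $\infty$-category, every object is uniquely pointed and $x\times x$ is the pushout of the axes. So every object admits a contractible space of such structures. By the Yoneda lemma, $\cT\otimes\Burn\cong\Burn$.

In a theory $\cT_\cO$ with $\cO$ unital, a binary operation is a span $2\leftarrow t\to1$. Restricting to an axis replaces $t$ by one of the two fibers of the left leg. If both restrictions are constant, then $t$ is empty and the operation is constant. But $m$ is not constant in the model $S^0\wedge S^0\cong S^0$.
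\end{proof}

\section{Hopf algebras}
In this section $\kappa$ is either $2$ or $\infty$. We state a precise form of Theorem \ref{B} in 4.1. In 4.2 we build the free Hopf algebra on the universal coalgebra out of cubes, and show that its tensor powers are discrete. In 4.3 we show that it detects all operations on Hopf algebras.

\subsection{Reduced words}
If $\cC$ is $\EE_\kappa$-monoidal, then $\Alg(\cC)$ is monoidal and the forgetful functor is monoidal (by \cite{HA} 5.1.2.2). We write $\beta$ for the braiding on the homotopy category, normalized so that the multiplication on $R\odot R'$ is $(\mu\odot\mu')(1\odot\beta\odot1)$. We abbreviate $x^{\odot p}$ to $x^p$.

A \emph{bialgebra} is a coalgebra in $\Alg(\cC)$. It is a \emph{Hopf algebra} if the shear map $(1\odot\mu)(\Delta\odot1)$ is an equivalence. Equivalently, it has an antipode $S$ in the homotopy category. In that case $\Delta S=(S\odot S)\beta\Delta$ there \cite{Maj}.

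Let $\cH$ be the free $\EE_\kappa$-monoidal $\infty$-category on a Hopf algebra $h$. It exists by the adjoint functor theorem, and its objects are the powers of $h$. For $\kappa=\infty$, it is obtained from $\Env(\EE_1)^\op\otimes\Env(\EE_1)$ by inverting the shear map.

Let $\cK$ be the free $\EE_\kappa$-monoidal $\infty$-category on a coalgebra $c$. Its opposite is the $\EE_\kappa$-monoidal envelope of $\EE_1\to\EE_\kappa$ (\cite{HA} 2.2.4). So $\Map_\cK(c^p,c^\ell)$ is a homotopy fiber of a map
$$\Map_{\Env(\EE_1)}(\ell,p)\to\EE_\kappa(\ell).$$
The source is the set of maps $\ell\to p$ with linearly ordered fibers, and the target is a 1-type. Hence $\cK$ is an ordinary braided category. Put $\Delta_i=\beta^i\Delta$. Then $c_i=(c,\Delta_i)$ is a coalgebra in $\cK$, obtained by taking the opposite $i$ times.

\begin{definition}
A \emph{word} from $p$ to $q$ consists of $q$ finite sequences of labels in $\mathbb N$, of total length $\ell$, and a morphism $f\colon c^p\to c^\ell$ of $\cK$. A position $j$ is a \emph{link of type $i$} if:
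\begin{enumerate}
\item positions $j$ and $j+1$ lie in the same sequence and have labels $i$ and $i+1$, in either order;
\item $f$ factors through the map $c^{\ell-1}\to c^\ell$ which applies $\Delta_i$ to the $j$th factor.
\end{enumerate}
A word is \emph{reduced} if it has no links.
\end{definition}

A word names a morphism $h^p\to h^q$: apply $f$, apply $S^i$ at each position labeled $i$, and multiply within each sequence. Links mark the places where the antipode axiom shortens the word.

\begin{theorem}\label{hopf}
The space $\Map_\cH(h^p,h^q)$ is equivalent to the set of reduced words from $p$ to $q$. The same holds for Hopf algebras with invertible antipode, with labels in $\mathbb Z$, and for bialgebras, with $0$ as the only label.
\end{theorem}

\subsection{The free Hopf algebra on a coalgebra}
Let $\cV=\Fun(\cK^\op,\Top)$ with Day convolution, and let $T$ denote the free algebra functor. For an algebra $R$, convolution makes $\Map(c_i,R)$ an $\EE_1$-space. Call $u\colon c\to R$ \emph{admissible} if there is a sequence $u=u_0,u_1,\ldots$ in which $u_{i+1}$ is inverse to $u_i$ in $\pi_0\Map(c_i,R)$. The sequence is then unique up to homotopy.

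\begin{lemma}\label{cubes}
There is an algebra $A$ in $\cV$ with a map $u\colon c\to A$ such that:
\begin{enumerate}
\item for every algebra $R$, the map $\Map_{\Alg}(A,R)\to\Map(c,R)$ is the inclusion of the admissible components;
\item $\Map_\cV(c^p,A^q)$ is equivalent to the set of reduced words, where the label $i$ now stands for $u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the nerve of the groupoid with two uniquely isomorphic objects, and identify its two vertices. Rigidifying (\cite{HTT} 1.1.5) gives a simplicial monoid $M$, equivalent to $\mathbb Z$, with generating vertices $a$ and $b$ corresponding to $1$ and $-1$. Evaluation at $a$ identifies $\EE_1$-maps out of $M$ with invertible elements of the target.

The nondegenerate simplices of the nerve correspond to alternating strings in $a$ and $b$. So $M$ is built by freely attaching a cube $I_w=(\Delta^1)^{k-1}$ for each alternating string $w$ of length $k\geq1$. The cube has one coordinate $t_j$ for each pair of adjacent letters, and its faces are attached as follows.
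\begin{itemize}
\item The face $t_j=1$ is the product $I_{w'}\cdot I_{w''}$, where $w=w'w''$ is cut after position $j$.
\item On the face $t_j=0$ the two letters cancel. This face maps into the cube of a string of length $k-2$, or to the unit if $k=2$.
\end{itemize}
In particular, $M_n$ is the free monoid on the \emph{interior} $n$-simplices of these cubes, meaning those not contained in the boundary.

The functor $\Map(c_i,-)\colon\Alg(\cV)\to\Alg(\Top)$ has a left adjoint $F_i$. It sends the free monoid on a set $X$ to $T(\coprod_Xc)$. Define $A$ to be the colimit of
$$F_0M\xleftarrow{\ b\ }T(c)\xrightarrow{\ a\ }F_1M\xleftarrow{\ b\ }T(c)\xrightarrow{\ a\ }F_2M\xleftarrow{\ b\ }\cdots,$$
and let $u$ come from $a$ in $F_0M$. Statement (1) follows from the universal property of $M$.

For (2), note that $A$ is the geometric realization of the algebras $A_n$ obtained by using $M_n$ in place of $M$. Each $A_n$ is free on a coproduct of copies of $c$. Its tensor powers are thus coproducts of representables, and so are discrete. Tensor powers and evaluation commute with geometric realization. Hence $\Map(c^p,A^q)$ is represented by the simplicial set $Z$ with $Z_n=\Map(c^p,A_n^q)$.

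We now describe $Z$. A \emph{bead} is either a single label, or an alternating string of length at least two in labels $i$ and $i+1$. In the second case we say it has type $i$. A \emph{cell} consists of $q$ sequences of beads, say $w_1,\ldots,w_r$ in all, and a morphism $g\colon c^p\to c^r$. The simplices of $Z$ are the interior simplices of the cubes $I_{w_1}\times\cdots\times I_{w_r}$, with one cube for each cell. A face $t_j=1$ is the cube of another cell, obtained by cutting a bead of type $i$ in two and composing $g$ with $\Delta_i$ on the corresponding factor. A face $t_j=0$ lands in cells with fewer letters.

Cutting all the beads of a cell into single letters produces a word. The positions at which we cut form a set of links of that word. We claim that this gives a bijection
$$\{\text{cells}\}\cong\{(\text{a word},\ \text{a subset of its links})\}.$$
It is injective because the counit splits each $\Delta_i$, so that $g$ can be recovered from the word.

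For surjectivity, we first show that adjacent links $j$ and $j+1$ have the same type. They share a label, so their types differ by at most one. Consider the map $\ell\to p$ with ordered fibers underlying $f$. A link of even type at $j$ makes $j+1$ the immediate successor of $j$ in its fiber. A link of odd type makes it the immediate predecessor. If the two types had different parities, then $j$ and $j+2$ would both be the immediate predecessor of $j+1$, or both its immediate successor. This is impossible.

So any set of links groups the letters into beads. It remains to factor $f$ through the corresponding product of iterated comultiplications. We add the chosen links from left to right. Suppose $f=Dg$, where $D$ accounts for the chosen links before $j$. Let $s$ be the retraction of $D$ which applies the counit to all but the last factor of each bead formed so far. It does not touch positions $j$ and $j+1$. Since $f$ factors through $\Delta_i$ at those positions, so does $g=sf$. This proves the claim.

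Now filter $Z$ by the number of letters. By the claim, the cells belonging to a word with set of links $L$ form a single cube $(\Delta^1)^L$. The subset $L'\subseteq L$ corresponds to the face on which $t_j=1$ for all $j\notin L'$. This cube is attached to the previous stage along the union of its faces $t_j=0$. If $L$ is nonempty, that union is contractible, and attaching the cube does not change the homotopy type. If $L$ is empty, we add a disjoint point. This proves (2).
\end{proof}

The forgetful functor on algebras is monoidal, so $T$ lifts to a left adjoint from coalgebras to bialgebras. By Lemma \ref{cubes}, $T(c)\to A$ is an epimorphism in $\Alg(\cV)$. We will transfer the coalgebra structure along it.

\begin{remark}\label{epi}
Let $e\colon X\to Y$ be an epimorphism in a monoidal $\infty$-category, with $X$ a coalgebra. Suppose that each composite $X\to X^n\to Y^n$, for $n\geq0$, factors through $e$. Then $e$ lifts uniquely to a map of coalgebras. Moreover, a coalgebra map $X\to B$ factors through $Y$ as soon as its underlying map does.

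Indeed, the planar coendomorphism operad of the diagram $X\to Y$ maps to that of $X$ by an inclusion of components, and our hypothesis says that the structure of $X$ lies in those components. The same argument applies to the diagrams $X\to Y\to B$ and $X\to B$.
\end{remark}

\begin{lemma}\label{Ahopf}
The map $T(c)\to A$ lifts to a map of bialgebras, and $A$ is a Hopf algebra with $Su_i=u_{i+1}$.
\end{lemma}

\begin{proof}
Suppose $v\colon c\to R$ and $v'\colon c\to R'$ are admissible. Let $j$ and $j'$ be the algebra maps from $R$ and $R'$ to $R\odot R'$. In $\pi_0\Map(c_i,R\odot R')$, the element $(v_i\odot v_i')\Delta_i$ is the convolution product $(jv_i)*(j'v_i')$. Its inverse is
$$(j'v'_{i+1})*(jv_{i+1})=\beta(v'_{i+1}\odot v_{i+1})\Delta_i=(v_{i+1}\odot v'_{i+1})\Delta_{i+1}.$$
So $(v\odot v')\Delta$ is admissible. The counit is admissible too. By induction, every $T(c)\to A^n$ factors through $A$, and Remark \ref{epi} makes $A$ a bialgebra. The calculation also gives $\Delta u_i=(u_i\odot u_i)\Delta_i$ and $\varepsilon u_i=\varepsilon$.

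The powers of $A$ are discrete, so we can finish by Takeuchi's classical argument. Put $A^\op=(A,\mu\beta)$. Convolution in $\Map(c_i,A^\op)$ is opposite to convolution in $\Map(c_{i+1},A)$. Hence $u_1\colon c\to A^\op$ is admissible, and defines an algebra map $S\colon A\to A^\op$ with $Su_i=u_{i+1}$.

The identities $\mu(S\odot1)\Delta=\eta\varepsilon=\mu(1\odot S)\Delta$ hold on each $u_i$, since they say that $u_{i+1}$ is inverse to $u_i$. They hold on products of the $u_i$, because $\Delta$ is multiplicative and $S\mu=\mu\beta(S\odot S)$. By Lemma \ref{cubes}, these products are jointly surjective onto the presheaf of sets $A$.
\end{proof}

\subsection{Coherence}
\begin{proof}[Proof of Theorem \ref{hopf}.]
Let $F\colon\cH\to\cV$ classify the Hopf algebra $A$, and consider
\begin{equation}\label{ev}
\Map_\cH(h^p,h^q)\to\Map_\cV(c^p,A^q),\qquad\theta\mapsto F(\theta)\circ u^p.
\end{equation}
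Since $u$ is a coalgebra map and $S^iu=u_i$, the morphism named by a word is sent to that word. By Lemma \ref{cubes}, it is enough to show that (\ref{ev}) has a left inverse.

Let $\Phi\colon\cV\to\Fun(\cH^\op,\Top)$ be the colimit-preserving $\EE_\kappa$-monoidal functor which sends $c$ to the underlying coalgebra of $h$. Then $\Phi T(c)\cong T(h)$ as bialgebras. By adjunction, $T(h)\to\Phi A$ is an epimorphism of algebras, and $\Phi A$ classifies admissible maps out of $h$.

The identity of $h$ is admissible, with sequence $S^i$. Indeed, $\Delta S^i=(S^i\odot S^i)\Delta_i$, so
$$\mu(S^i\odot S^{i+1})\Delta_i=\mu(1\odot S)\Delta S^i=\eta\varepsilon,$$
and likewise in the other order. By Remark \ref{epi}, the bialgebra map $T(h)\to h$ factors through a bialgebra map $e\colon\Phi A\to h$, with $e\circ\Phi(u)\cong\mathrm{id}$.

We may regard $e$ as a Hopf algebra in the arrow category. It therefore classifies a monoidal transformation from $\Phi F$ to the Yoneda embedding of $\cH$. Naturality gives
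$$e^q\circ\Phi\big(F(\theta)\circ u^p\big)\cong\theta\circ e^p\circ\Phi(u)^p\cong\theta,$$
naturally in $\theta$. So $e^q\circ\Phi(-)$ is the required left inverse.

For invertible antipodes, index admissible sequences and the diagram defining $A$ by $\mathbb Z$. The proofs are unchanged. The antipode of $A$ is then invertible, its inverse being the algebra map $A\to(A,\mu\beta^{-1})$ which sends $u_i$ to $u_{i-1}$. For bialgebras, take $A=T(c)$.
\end{proof}

\begin{corollary}\label{circle}
Let $\cC$ be a symmetric monoidal $\infty$-category. The antipode of a Hopf algebra $B$ in $\cC$ lifts naturally to a map of Hopf algebras $B\to B^{\op,\mathrm{cop}}$. The $\infty$-category of Hopf algebras in $\cC$ with invertible antipode has a natural circle action, whose generating loop acts by $S^2$.
\end{corollary}

\begin{proof}
The first statement holds for the universal Hopf algebra, since that lives in an ordinary category. For the second, let $\cH'$ be the universal category with invertible antipode. Then $S^2$ is a monoidal automorphism of its identity functor, and so an element of $\pi_2B\mathrm{Aut}(\cH')$. This space is a 2-type by Theorem \ref{hopf}, so the element extends to a map from $K(\mathbb Z,2)=BS^1$. Now apply $\Hom(-,\cC)$.
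\end{proof}

\section{Norms}
We return to an arbitrary finite group $G$. In 5.1 we identify $\Fin_G^\iso$-modules with a full subcategory of $\SM_G$, and show that the double coset formula often lets us recover mapping spaces over $G/H$ from those over $G/G$. We apply this to operads in 5.2.

\subsection{The semiring category $\Fin_G^\iso$}
Write $\Gamma\cC=\cC(G/G)$. The functor $\Gamma$ is lax symmetric monoidal and $\Gamma\one=\Fin_G^\iso$. So there is an adjunction
$$L\colon\mathrm{Mod}_{\Fin_G^\iso}\rightleftarrows\SM_G\colon\Gamma,$$
in which $L$ is symmetric monoidal. Since $\Burn_G$ is semiadditive, we have $\SM_G\cong\Fun^\times(\Burn_G,\SM_\infty)$. In this description, colimits and the action of $\SM_\infty$ are computed pointwise. Hence
\begin{equation}\label{L}
(L\cM)(X)\cong\one(X)\otimes_{\Fin_G^\iso}\cM.
\end{equation}
In particular $\Gamma L\cong\mathrm{id}$, so $L$ is fully faithful.

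\begin{definition}
We call $\cC\in\SM_G$ \emph{affine} if the counit $L\Gamma\cC\to\cC$ is an equivalence.
\end{definition}

Affine objects are closed under retracts, opposites and tensor products. If $\cC$ is affine, then $G$-symmetric monoidal functors $\cC\to\cD$ form the $\infty$-category $\Hom_{\Fin_G^\iso}(\Gamma\cC,\Gamma\cD)$. This follows from the adjunction, since $\Gamma$ commutes with $\Fun([n],-)$.

Suppose that the unit of each $\cS(X)$ is initial, and let $\pi\colon G/H\to G/G$. The diagonal is a summand of $G/H\times G/H$. This gives a decomposition
$$\pi^*\pi_\odot y\cong y\odot\rho(y),$$
natural in $y\in\cS(G/H)$, where $\rho$ is induced by the complement of the diagonal. The map from the unit to $\rho(y)$ then defines a natural map $\iota_y\colon y\to\pi^*\pi_\odot y$.

\begin{lemma}\label{retract}
Let $\epsilon\colon\cS\to\cC$ be a map in $\SM_G$ such that $\Gamma\epsilon$ is fully faithful, and suppose that all units in $\cS$ and $\cC$ are initial. If $z\in\cS(G/H)$ and $\iota_z$ has a retraction, then $\Map(y,z)\to\Map(\epsilon y,\epsilon z)$ is an equivalence for every $y\in\cS(G/H)$.
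\end{lemma}

\begin{proof}
Let $r$ be the retraction. By naturality of $\iota$, the composite
$$\Map(y,z)\xrightarrow{\ \pi_\odot\ }\Map(\pi_\odot y,\pi_\odot z)\xrightarrow{\ r\circ\pi^*(-)\circ\iota_y\ }\Map(y,z)$$
is the identity. The same holds in $\cC$, using $\epsilon(r)$, and $\epsilon$ commutes with both maps. So the map in question is a retract of an equivalence.
\end{proof}

\subsection{Operads with norms}
A $G$-operad is \emph{unital} if its spaces of nullary operations are contractible. It has \emph{one color} if it has exactly one color up to equivalence over each orbit. We write $x$ for the color over $G/G$.

\begin{definition}
A unital $G$-operad with one color \emph{has norms} if, for each subgroup $H$, there is an operation
$$\mu_H\colon x\odot\pi_\odot\pi^*x\to x$$
of arity $G/G\amalg G/H$ whose restriction to the first factor is the identity.
\end{definition}

The terminal $G$-operad has norms. So does $\EE_V$ when $V$ contains the regular representation, because $G/G\amalg G/H$ embeds in $V$ and the space of unary operations is contractible.

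\begin{theorem}\label{affine}
If $\cO$ has norms, then $\Env(\cO)$ is affine. Consequently, for every $\cC\in\SM_G$,
$$\Alg_\cO(\cC)\cong\Hom_{\Fin_G^\iso}(\Gamma\Env(\cO),\Gamma\cC).$$
\end{theorem}

\begin{proof}
Put $\cS=L\Gamma\Env(\cO)$, with counit $\epsilon\colon\cS\to\Env(\cO)$. Since $\Gamma\epsilon$ is an equivalence, we may regard $x$ and $\mu_H$ as lying in $\Gamma\cS$. Since $\cO$ is unital, $\Gamma\Env(\cO)$ is a $\Fin^\inj$-module. Such modules are closed under colimits and under tensoring with any object. By (\ref{L}), the unit of each $\cS(X)$ is therefore initial.

Let $z=\pi^*x\in\cS(G/H)$. The map from the unit to $z$ gives a map $\rho(z)\to z\odot\rho(z)\cong\pi^*\pi_\odot z$. Use it to form the composite
$$\pi^*\pi_\odot z\cong z\odot\rho(z)\to z\odot\pi^*\pi_\odot z\xrightarrow{\ \pi^*\mu_H\ }z.$$
Its precomposite with $\iota_z$ is the restriction of $\pi^*\mu_H$ to the first factor, which is the identity. By Lemma \ref{retract}, $\epsilon$ is an equivalence on all spaces of maps into $z$.

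Let $\cO'$ be the full suboperad of $\cS$ on the restrictions of $x$. Its spaces of operations are spaces of maps into such objects $z$. So $\epsilon$ maps $\cO'$ fully faithfully onto the full suboperad of $\Env(\cO)$ on the restrictions of $x$, which is $\cO$. The inverse is a map $\cO\to\cS$ lifting $\cO\to\Env(\cO)$. By adjunction it gives a section of $\epsilon$. Thus $\Env(\cO)$ is a retract of an affine object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}.]
The first statement is Theorem \ref{affine} for the terminal $G$-operad. That theorem also shows that $\underline\Fin$ and its opposite are affine. Since $L$ is symmetric monoidal and fully faithful,
$$\Fin_G^\op\otimes_{\Fin_G^\iso}\Fin_G\cong\Gamma(\underline\Fin^\op\otimes\underline\Fin).$$
By Theorem \ref{span}, composition identifies the mapping space from $X$ to $Y$ in this $\infty$-category with the groupoid of spans $X\leftarrow T\to Y$ of finite $G$-sets.

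The semiring inclusions of $\Fin_G^\op$ and $\Fin_G$ into $\Burn_G$ induce a semiring functor from the relative tensor product to $\Burn_G$. It is essentially surjective, and it sends the composite of a backward map and a forward map to the corresponding span. So it is an equivalence.
\end{proof}

Theorem \ref{affine} does not extend to all unital $G$-operads, or even to all $N_\infty$-operads.

\begin{example}\label{S3}
Let $G=\Sigma_3$, and let $\cO$ be the $N_\infty$-operad whose only nontrivial norms go from the trivial group to the subgroups of order two. Then $\Env(\cO)$ is a subobject of $\underline\Fin$. Define $\cC\subseteq\Env(\cO)$ by discarding, for each $H$ of order two, the maps from an $H$-set with nontrivial action to an $H$-set with trivial action.

The remaining maps are closed under composition, conjugation, sums and induction. They are also closed under restriction from $G$. Indeed, $H$ acts trivially on a $G$-set only if $G$ does, and maps in $\Gamma\Env(\cO)$ send non-fixed points to non-fixed points. So $\cC$ is a proper subobject with $\Gamma\cC=\Gamma\Env(\cO)$. If $\Env(\cO)$ were affine, its identity functor would factor through $\cC$.
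\end{example}

\section{Questions}
\subsection{Higher Hopf algebras}
Theorem \ref{A} computes the PROP for $\EE_a$-coalgebras in $\EE_b$-algebras for all $a$ and $b$, but we have inverted the shear map only when $a=b=1$. For $a=\infty$, inverting it gives the Lawvere theory of grouplike $\EE_b$-spaces, whose space of unary operations is $\Omega^bS^b$.

\begin{question}
What are the spaces of operations on $(\EE_a,\EE_b)$-Hopf algebras for general finite $a$ and $b$?
\end{question}

\subsection{Affine operads}
Having norms is sufficient for an envelope to be affine, and Example \ref{S3} shows that some condition is needed. It is not a necessary condition, as the unit $\one$ shows.

\begin{question}
Which $G$-operads have affine envelopes? For $N_\infty$-operads, what is the corresponding condition on transfer systems?
\end{question}

\end{document}
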